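\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Wr}{\operatorname{Wr}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Breaking time and long-time asymptotics for the Calogero--Bogoyavlenskii--Schiff equation with Schwartz initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Cauchy problem for the Calogero--Bogoyavlenskii--Schiff (breaking soliton) equation
$u_t+u_{xxy}-4uu_y-2u_x\partial_x^{-1}u_y=0$
for all real Schwartz data $u_0$, without smallness or spectral assumptions. Let $\lambda_j(y)$ be the negative eigenvalues of $-\partial_x^2+u_0(\cdot,y)$. We prove that there is a unique Schwartz solution and that its forward lifespan is exactly $(4\sup\lambda_j')^{-1}$. At this time $u_y$ blows up while $u$ stays bounded. For the skew-symmetric choice of $\partial_x^{-1}$, and under a finite-order condition on the $\lambda_j$, the solution extends to all times as a single-valued, bounded, continuous weak solution. If there are no eigenvalues, the Schwartz solution is global. For data supported in a strip it then decays like $t^{-1}$, and we find the leading term. The main tool is an inverse scattering theory for smooth families of potentials that remains valid when eigenvalues emerge from the continuous spectrum.
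\end{abstract}

\section{Introduction}
This paper deals with the Cauchy problem for the Calogero--Bogoyavlenskii--Schiff (CBS) equation
\begin{subequations}\label{cbs}
\begin{align}
\label{cbs-a}
&u_t+u_{xxy}-4uu_y-2u_xv_y=0,\qquad (x,y)\in\R^2,\\
&u(x,y,0)=u_0(x,y),
\end{align}
where $u$ is real, $u_0$ belongs to the Schwartz space $\Sch(\R^2)$, and $v=\partial_x^{-1}u$ is defined by
\begin{equation}\label{v}
v=\theta\int_{-\infty}^xu\,dx'-(1-\theta)\int_x^{\infty}u\,dx'
\end{equation}
\end{subequations}
with a fixed $\theta\in\R$. The values $\theta=0,1$ give the one-sided primitives, and $\theta=\frac12$ gives the skew-symmetric one.

Equation (\ref{cbs-a}) is a two-dimensional extension of the Korteweg--de Vries equation, to which it reduces when $\partial_y=\partial_x$. It belongs to a class found by Calogero \cite{C} and by Calogero and Degasperis \cite{CD}, and Schiff \cite{S} obtained it as a reduction of the self-dual Yang--Mills equations. Its Lax operator is the one-dimensional Schr\"odinger operator $L=-\partial_x^2+u$, in which $y$ is a parameter, and the flow is not isospectral. Bogoyavlenskii \cite{B1,B2} showed that the eigenvalues of $L$ obey the Hopf equation
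\begin{equation}\label{hopf}
\lambda_t=4\lambda\lambda_y,
\end{equation}
and constructed $N$-soliton solutions that overturn and become multivalued together with $\lambda$. This gave the equation its second name, the breaking soliton equation.

The evolution laws of the scattering data go back to these works, and (\ref{hopf}) limits the lifespan of any smooth solution that has an eigenvalue. These laws, however, presuppose a solution. To our knowledge, the existence of solutions of (\ref{cbs}) for general data has remained open, even locally in time, as has the question whether overturning is the only source of singularities. The standard energy estimate loses a $y$-derivative in the term $u_xv_y$.

The inverse scattering method meets a different obstacle. The theorem of Faddeev and Marchenko \cite{F,M} (see also \cite{DT}) recovers a potential for each fixed $(y,t)$, but says nothing about its smoothness in $y$ and $t$. Kappeler and Trubowitz \cite{KT} proved that the scattering map is an analytic isomorphism on classes of generic potentials with a fixed number of bound states. For Miura potentials, continuity is known on the generic and on the resonant class separately \cite{HMP}. Localized data for (\ref{cbs}) cannot be confined to such a class. Every eigenvalue branch tends to $0$ at the ends of its interval of definition, and $u_0(\cdot,y)$ tends to the resonant potential $0$ as $|y|\to\infty$. At a zero-energy resonance the number of eigenvalues may change, and the value of the reflection coefficient at the origin jumps.

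Our aim is to remove this obstacle and to treat all Schwartz data. We show that the reflection coefficients and norming constants of a smooth family of potentials are encoded by functions that are smooth on the cross $\R\cup i\R$ in the spectral plane, and that this property characterizes smooth families. The CBS flow preserves it because $k^2$ is real on the cross. This leads to three results.
\begin{itemize}
\item Problem (\ref{cbs}) is well posed in $\Sch(\R^2)$ exactly up to the first overturning time for (\ref{hopf}). The solution is global if and only if $-\partial_x^2+u_0(\cdot,y)\ge0$ for all $y$ (Theorem \ref{th1}).
\item For $\theta=\frac12$, and under a condition that holds for all data analytic in $y$, the solution has a single-valued continuous extension beyond that time (Theorem \ref{th2}).
\item Global Schwartz solutions decay. For data supported in a strip, their leading term is given by a Zakharov--Shabat inverse problem in which $y$ plays the role of the spectral variable (Theorem \ref{th3}).
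\end{itemize}

The paper is arranged in the following way. Section \ref{ist} develops the scattering theory of smooth families. In Section \ref{exist} we construct the solution, determine its lifespan and continue it. Section \ref{asympt} treats large times.

\section{Inverse scattering transform for smooth families of potentials}\label{ist}

\subsection{Direct scattering}
A \emph{smooth family} is a $C^\infty$ map $p\mapsto u(\cdot,p)\in\Sch(\R)$ on a finite-dimensional manifold $P$, possibly with boundary or corners. All potentials are real. All estimates are locally uniform in $p$, which we often omit. We write $\C^+=\{\Im k>0\}$ and $\Wr(f,g)=fg_x-f_xg$.

The Jost solutions $f_\pm=e^{\pm ikx}m_\pm$ of $Lf=k^2f$, $k\in\overline{\C^+}$, are defined by
\begin{equation}\label{volt}
m_\pm(x,k)=1+\int_0^\infty G(k,s)(um_\pm)(x\pm s)\,ds,\qquad G(k,s)=\int_0^se^{2ik\sigma}d\sigma .
\end{equation}
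Here $|G|\le\min(s,|k|^{-1})$ and $|\partial_k^nG|\le C_ns^{n+1}$. Differentiating (\ref{volt}) in $x,k,p$ gives an equation with the same kernel, whose free term contains only lower derivatives of $m_\pm$. By Gronwall's inequality and induction, $m_\pm$ is smooth on $\R\times\overline{\C^+}\times P$ and analytic in $k$, and each derivative is bounded by a polynomial in $|x|$, uniformly in $k$. Moreover, $m_\pm-1$ is $O(1/k)$ as $k\to\infty$, and it decays rapidly with all derivatives as $x\to\pm\infty$.

Introduce the spectral functions
\begin{subequations}\label{Wb}
\begin{align}
\label{Wb-a}
W(k)&=\Wr(f_+(k),f_-(k))=-2ik+\int um_-\,dx, &&k\in\overline{\C^+},\\
\label{Wb-b}
\beta(k)&=\Wr(f_-(k),f_+(-k))=-\int um_-e^{-2ikx}dx, &&k\in\R .
\end{align}
\end{subequations}
Then $W+2ik\to I:=\int u\,dx$ as $k\to\infty$, and integration by parts shows that $\beta$ is a smooth family of Schwartz functions. We recall some standard facts \cite{DT,M}. For real $k\ne0$,
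\begin{equation}\label{scat}
f_-(k)=af_+(-k)+bf_+(k),\quad a=\frac{W}{-2ik},\quad b=\frac{\beta}{-2ik},\quad |W|^2=4k^2+|\beta|^2 .
\end{equation}
Thus the reflection coefficient $r=\beta/W$ satisfies $|r|<1$ for $k\neq0$, and a zero of $W$ at $k=0$ is necessarily simple. The zeros $i\kappa_j$ of $W$ in $\C^+$ are simple, purely imaginary and finite in number. The eigenvalues of $L$ are $-\kappa_j^2$, and
\begin{equation}\label{gam}
f_-(i\kappa_j)=\gamma_jf_+(i\kappa_j),\qquad
c_j^\pm:=\|f_\pm(i\kappa_j)\|_{L^2}^{-2}=\frac{2\kappa_j\gamma_j^{\pm1}}{iW'(i\kappa_j)} .
\end{equation}
The function $W$ is determined by $|\beta|$ and its zeros:
\begin{equation}\label{PJ}
W(k)=-2ik\prod_j\frac{k-i\kappa_j}{k+i\kappa_j}\,
\exp\left\{\frac1{2\pi i}\int_\R\ln\Big(1+\frac{|\beta(s)|^2}{4s^2}\Big)\frac{ds}{s-k}\right\}.
\end{equation}

We also need a pointwise bound. Let $E_0=\inf\operatorname{spec}L$, and let $\pi\xi(x,\lambda)\in[0,\pi]$ be the argument of the diagonal Green's function $f_+f_-/W$ at $k^2=\lambda+i0$. The trace formula of Gesztesy and Simon \cite{GS} states that
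\[
u(x)=E_0+\lim_{\alpha\downarrow0}\int_{E_0}^\infty e^{-\alpha\lambda}(1-2\xi(x,\lambda))\,d\lambda .
\]
For $k>0$ the Green's function equals $\frac i{2k}(|f_+|^2+rf_+^2)$. Hence $|1-2\xi|\le\frac2\pi\arcsin|r|\le|r|$, as in \cite{GHS}, and
\begin{equation}\label{sup}
\sup_x|u|\le2|E_0|+\int_0^\infty|r(\sqrt\lambda)|\,d\lambda\le2|E_0|+\int_0^\infty|\beta(k)|\,dk .
\end{equation}

\subsection{Spectral functions on the cross}
Let $\K$ be the class of functions on $(\R\cup i\R)\times P$ of the form
\[
f(k,p)=f_0(k^2,p)+kf_1(k^2,p),\qquad f_0,f_1\in C^\infty(\R\times P).
\]
It is closed under products and exponentiation, and it has two further properties.
\begin{description}
\item[(K1)] If $f$ is smooth on $\R\times P$ and on $i\R\times P$, and the two restrictions have the same Taylor series in powers of $k$ at $k=0$, then $f\in\K$.
\item[(K2)] If $f\in\K$ and $K(p)$ is smooth and real, then $f(k)-f(iK)=(k-iK)g(k)$ with $g\in\K$.
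\end{description}
For (K1), apply Whitney's theorem on even functions \cite{W} to $\frac{f(k)+f(-k)}2$ and $\frac{f(k)-f(-k)}{2k}$ on each axis. This gives smooth functions of $k^2$ on $[0,\infty)$ and on $(-\infty,0]$ whose Taylor series at $0$ agree. For (K2), write $f_n(k^2)-f_n(-K^2)=(k^2+K^2)d_n(k^2)$ with smooth $d_n$, and take $g=(k+iK)(d_0+kd_1)+f_1(-K^2)$.

We call a pair $(W,\beta)$ \emph{admissible} if it has the following properties.
\begin{description}
\item[(a)] $W$ is smooth on $\overline{\C^+}\times P$ and analytic in $k$, $W+2ik$ is bounded, and all derivatives of $W$ grow at most polynomially along $\R$. The zeros $i\kappa_j$ of $W$ in $\C^+$ are simple, purely imaginary and finite in number.
\item[(b)] $\beta\in\K$, and $\beta|_\R$ is a smooth family of Schwartz functions.
\item[(c)] $W(-\bar k)=\overline{W(k)}$, $\beta(-\bar k)=\overline{\beta(k)}$, $\beta(0)=-W(0)$, and $|W|^2=4k^2+|\beta|^2$ on $\R$.
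\item[(d)] $\beta(i\kappa_j)\beta(-i\kappa_j)=4\kappa_j^2$ and $c_j^\pm:=\beta(\pm i\kappa_j)/(iW'(i\kappa_j))>0$.
\end{description}
The pair \emph{belongs to} a family $u$ if (\ref{Wb}) holds and $\beta(\pm i\kappa_j)=2\kappa_j\gamma_j^{\pm1}$. The number of zeros may vary with $p$.

We always extend $\kappa\mapsto W(i\kappa,p)$ to $\kappa<0$ as a smooth real function. Then $W\in\K$ by (K1).

\begin{proposition}\label{direct}
Every smooth family has an admissible pair that belongs to it.
\end{proposition}
\begin{proof}
Only the extension of $\beta$ to $i\R$ remains to be constructed. For small $\kappa>0$ put
\[
B(\kappa)=2\kappa\,\frac{\Wr(f_-(i\kappa),e^{\kappa x})}{\Wr(f_+(i\kappa),e^{\kappa x})}\bigg|_{x=1/\kappa}
=-\frac{\int_{-\infty}^{1/\kappa}u(x)m_-(x,i\kappa)e^{2\kappa x}dx}{\big(m_+-\frac1{2\kappa}\partial_xm_+\big)(1/\kappa,i\kappa)} .
\]
The first expression shows that $B(\kappa_j)=2\kappa_j\gamma_j$. In the second, the denominator differs from $1$ by a function that vanishes to infinite order as $\kappa\to0$, together with all its derivatives in $(\kappa,p)$. The boundary terms produced by differentiating the numerator vanish in the same way. Since $e^{2\kappa x}\le e^2$ in the integral, dominated convergence shows that $B$ is smooth up to $\kappa=0$. Its Taylor series there is that of (\ref{Wb-b}) with $k=i\kappa$.

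The function
\[
2\kappa\,\frac{f_+f_-+\partial_xf_+\partial_xf_-}{f_+^2+(\partial_xf_+)^2}\bigg|_{x=0,\,k=i\kappa}
\]
is smooth for all $\kappa>0$ and also equals $2\kappa_j\gamma_j$ at $\kappa_j$. Gluing it to $B$ by a partition of unity defines $\beta(i\kappa)$ for $\kappa\ge0$. The potential $u(-x)$ has the data $W$, $\beta(-k)$, $\gamma_j^{-1}$, so the same construction defines $\beta(-i\kappa)$. Now (K1) gives (b), and (\ref{gam}) gives (d).
\end{proof}

\subsection{Inverse scattering}
With an admissible pair we associate the kernels
\begin{equation}\label{F}
F_\pm(s)=\frac1{2\pi}\int_\R\frac{\beta(\pm k)}{W(k)}e^{iks}dk+\sum_jc_j^\pm e^{-\kappa_js}
\end{equation}
and the Marchenko equations
\begin{equation}\label{march}
A_\pm(x,s)+F_\pm(2x+s)+\int_0^\infty F_\pm(2x+s+\sigma)A_\pm(x,\sigma)\,d\sigma=0,\qquad s\ge0 .
\end{equation}

We use the Faddeev--Marchenko theorem \cite[Theorem 3.5.1]{M} in the following special case. Fix $p$, and let $(W,\beta)$ satisfy (a)--(d). Then (\ref{PJ}) holds, $1-|r|^2\ge Ck^2/(1+k^2)$ with $C>0$, the function $ka(k)$ is continuous in $\overline{\C^+}$, and $ka(k)(r(k)+1)\to0$ as $k\to0$. Suppose also that $F_\pm$ are locally absolutely continuous and $\int_{s_0}^\infty(1+|s|)|F_\pm'|\,ds<\infty$ for every $s_0$. Then $(r,\kappa_j,c_j^+)$ are the scattering data of a unique real potential $u$ with $\int(1+|x|)|u|\,dx<\infty$, and for both signs
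\begin{equation}\label{rec}
u(\pm x)=-2\partial_xA_\pm(x,0).
\end{equation}

\begin{proposition}\label{inverse}
Every admissible pair belongs to a unique smooth family.
\end{proposition}
\begin{proof}
We first show that $F_+$ is smooth in $(s,p)$ and decays rapidly with all derivatives as $s\to+\infty$. The proof for $F_-$ is the same. We work near a point $p_0$. By the implicit function theorem, the zeros of $W(\cdot,p_0)$ in $\C^+$ continue to smooth branches, whose contributions to (\ref{F}) have the required properties. If $W(0,p_0)\ne0$, there are no other zeros and $\beta/W$ is a smooth family of Schwartz functions, so we are done.

Let $W(0,p_0)=0$. This zero is simple, so $W(i\kappa,p)$ has exactly one small real zero $\kappa=K(p)$, and $K$ is smooth. It contributes to the sum in (\ref{F}) only when $K>0$. By (K2), $W=(k-iK)w$, where $w\in\K$ does not vanish on $\R$ and $w(iK)=W'(iK)$. Put $\nu=\beta(iK)/W'(iK)$. The function $\beta-\nu e^{-k^2-K^2}w\in\K$ vanishes at $iK$. Using (K2) again, we get
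\[
\frac{\beta(k)}{W(k)}=\frac{\nu e^{-k^2-K^2}}{k-iK}+\tilde r(k),\qquad k\in\R\setminus\{0\},
\]
where $\tilde r$ is a smooth family of Schwartz functions. The norming constant at $iK$ is $-i\nu$, and by the residue theorem
\[
\frac\nu{2\pi}\int_\R\frac{e^{-k^2-K^2+iks}}{k-iK}\,dk-i\nu e^{-Ks}\mathbf 1_{\{K>0\}}
=\frac\nu{2\pi}\int_{\R+i}\frac{e^{-k^2-K^2+iks}}{k-iK}\,dk .
\]
When $K=0$ both sides are absent, because $\nu=0$ by (c). The right-hand side is smooth in $(s,p)$, and all its derivatives are $O(e^{-s})$. This proves the claim.

The Faddeev--Marchenko theorem now gives a potential for each $p$. The integral operator $\mathcal F$ in (\ref{march}) is Hilbert--Schmidt on $L^2(0,\infty)$ and smooth in $(x,p)$, and it decays rapidly with all derivatives as $x\to+\infty$. For real $\phi\neq0$,
\[
\langle(1+\mathcal F)\phi,\phi\rangle\ge\frac1{2\pi}\int(1-|r|)|\hat\phi|^2dk>0,
\]
so $1+\mathcal F$ is invertible. Hence $A_\pm(x,\cdot)\in L^2$ is smooth in $(x,p)$ and decays rapidly with all derivatives as $x\to+\infty$. By (\ref{march}), the same holds for $A_\pm(x,0)$. The two formulas (\ref{rec}) show that $u$ is a smooth family.
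\end{proof}

\subsection{Time evolution}
Let $p=(y,t)$ and $D=\partial_t-4k^2\partial_y$. The necessity part of the next statement is the classical evolution of the scattering data \cite{CD,B2}. For sufficiency we use a vanishing argument of the kind familiar from Riemann--Hilbert problems \cite{Z}.

\begin{proposition}\label{evol}
A smooth family $u(\cdot,y,t)$ satisfies (\ref{cbs-a}), with $v$ given by (\ref{v}), if and only if
\begin{subequations}\label{tr}
\begin{align}
\label{tr-a}
&DW=-2ikI_yW,\qquad D\beta=2ik(2\theta-1)I_y\beta,\qquad k\in\R,\\
\label{tr-b}
&(\partial_t+4\kappa_j^2\partial_y)\gamma_j=-2\kappa_j(2\theta-1)I_y\gamma_j\quad\text{for all } j.
\end{align}
\end{subequations}
\end{proposition}
\begin{proof}
Let $E$ be the left-hand side of (\ref{cbs-a}). Let $V_+=\theta I_y$ and $V_-=(\theta-1)I_y$ be the limits of $v_y$ as $x\to\pm\infty$. Put
\[
g_\pm=(D-2v_y\partial_x+u_y\pm2ikV_\pm)f_\pm=:e^{\pm ikx}n_\pm .
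\]
If $Lf=k^2f$ for all $(y,t)$, then
\begin{align*}
(L-k^2)Df&=-(Du)f,\\
(L-k^2)(2v_yf_x-u_yf)&=\big(u_{xxy}-4(u-k^2)u_y-2u_xv_y\big)f .
\end{align*}
Therefore $(L-k^2)g_\pm=-Ef_\pm$. Since $n_\pm$ decays rapidly as $x\to\pm\infty$,
\begin{equation}\label{n}
n_\pm(x,k)=\int_0^\infty G(k,s)(un_\pm+Em_\pm)(x\pm s)\,ds .
\end{equation}
In particular, $n_\pm=O(1/k)$ as $k\to\infty$ in $\overline{\C^+}$.

Differentiating (\ref{scat}), we find for real $k\neq0$
\begin{multline}\label{id1}
g_-(k)-ag_+(-k)-bg_+(k)\\
=(Da+2ikI_ya)f_+(-k)+\big(Db-2ik(2\theta-1)I_yb\big)f_+(k).
\end{multline}
If the first equation in (\ref{tr-a}) holds, it extends to $\overline{\C^+}$ by analyticity and gives $(\partial_t+4\kappa_j^2\partial_y)\kappa_j=0$. Applying $\partial_t+4\kappa_j^2\partial_y$ to $f_-(i\kappa_j)=\gamma_jf_+(i\kappa_j)$ then yields, at $k=i\kappa_j$,
\begin{equation}\label{id2}
g_--\gamma_jg_+=\big((\partial_t+4\kappa_j^2\partial_y)\gamma_j+2\kappa_j(2\theta-1)I_y\gamma_j\big)f_+ .
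\end{equation}

If $E=0$, then $g_\pm=0$ by (\ref{n}), and (\ref{id1}), (\ref{id2}) give (\ref{tr}). Conversely, assume (\ref{tr}). The function $g_+g_-/a=n_+n_-/a$ is meromorphic in $\C^+$, bounded near $k=0$, and $O(k^{-2})$ at infinity. Integrating it over $\R$ and using (\ref{id1}), (\ref{id2}) and (\ref{gam}), we obtain
\[
\int_\R\big(|g_+|^2+rg_+^2\big)dk+2\pi\sum_jc_j^+g_+(i\kappa_j)^2=0 .
\]
The numbers $g_+(i\kappa_j)$ are real and $|r|<1$ for $k\ne0$. Taking real parts gives $g_+=0$ on $\R$, and hence $E=0$.
\end{proof}

\section{Existence and breaking of solutions}\label{exist}

\subsection{The scalar factorization problem}
Let $\Y=\R\cup\{\infty\}$ be the circle with the chart $1/y$ at infinity. A function belongs to $\Sch(\R^2)$ exactly when it is a smooth family on $\Y$ that vanishes to infinite order at $y=\infty$. The vector field $\partial_y$ and its flow are smooth on $\Y$.

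Let $(W_0,\beta_0)$ be an admissible pair on $\Y$ that belongs to $u_0$. By (\ref{Wb-b}), $\beta_0|_\R$ is a Schwartz function of $(k,y)$. Define
\begin{equation}\label{hat}
\widehat W(k,y,t)=W_0(k,y+4k^2t),\qquad \widehat\beta(k,y,t)=\beta_0(k,y+4k^2t).
\end{equation}
These functions belong to $\K$ with $P=\Y\times\R$, and $\widehat\beta|_\R$ is a Schwartz function of $(k,y)$ that depends smoothly on $t$. In general $\widehat W$ has no analytic continuation off the cross, so we have to replace it by a function that has one.

Let $\lambda_1(y)<\lambda_2(y)<\dots<0$ be the eigenvalues of $-\partial_x^2+u_0(\cdot,y)$. Each is smooth on the open set where it is defined. For $\kappa>0$ we have $\widehat W(i\kappa,y,t)=0$ if and only if
\begin{equation}\label{char}
-\kappa^2=\lambda_j(\eta),\qquad y=\eta-4t\lambda_j(\eta)
\end{equation}
for some $j$ and $\eta$. Differentiating the identity $W_0(i\sqrt{-\lambda_j(\eta)},\eta)=0$, we find that at such a zero
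\begin{equation}\label{jac}
\partial_\kappa\big[\widehat W(i\kappa,y,t)\big]=\big(1-4t\lambda_j'(\eta)\big)\,iW_0'(i\kappa,\eta).
\end{equation}

We call $p=(y,t)$ \emph{regular} if all positive zeros $\kappa_j(p)$ of $\widehat W(i\kappa,p)$ are simple. A zero at $\kappa=0$ is always simple, because $\widehat W$ and $W_0$ agree to first order at $k=0$. Also, $\widehat W(i\kappa)>0$ for $\kappa>\|u_0\|_\infty^{1/2}$. Hence the regular points form an open set, and at each of them there are finitely many zeros. The complement $\Gamma$ of this set is the \emph{caustic} of the lines (\ref{char}).

\begin{proposition}\label{factor}
At regular points define $W$ by (\ref{PJ}), using $\widehat\beta$ and the zeros $\kappa_j(p)$. Then:
\begin{enumerate}[(i)]
\item $W$ satisfies (a), $W(-\bar k)=\overline{W(k)}$, and $I(p):=\lim_{k\to\infty}(W+2ik)$ exists and is smooth.
\item $|W|=|\widehat W|$ on $\R$, and $W(i\kappa)$ has the sign of $\widehat W(i\kappa)$ for $\kappa\ge0$. In particular, $W(0,y,t)=W_0(0,y)$.
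\item $DW=-2ikI_yW$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We work near a regular point $p_0$. If $\widehat W(0,p_0)=0$, let $K(p)$ be the small real zero of $\widehat W(i\kappa,p)$. Otherwise put $K=-1$. By (K2), $\widehat W(s)/(s-iK)$ is smooth and nonzero for real $s$. Therefore
\[
h(s,p)=\frac12\ln\frac{s^2+|\widehat\beta(s)|^2/4}{s^2+K^2}
\]
is smooth and even in $s$. It is $O(s^{-2})$ together with all its derivatives.

The integrand in (\ref{PJ}) contains $2h+\ln(1+K^2/s^2)$. The second term contributes the factor $(k+i|K|)/k$, which is not smooth in $p$. However, precisely when $K>0$, the product in (\ref{PJ}) contains the factor $\frac{k-iK}{k+iK}$. For either sign of $K$ we thus get
\begin{equation}\label{Wloc}
W(k)=-2i(k-iK)\,{\prod_j}'\,\frac{k-i\kappa_j}{k+i\kappa_j}\,\exp\left\{\frac1{\pi i}\int_\R\frac{h(s)\,ds}{s-k}\right\}.
\end{equation}
Here the product runs over the smooth branches issuing from the positive zeros at $p_0$.

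Both $h$ and $sh$ are smooth functions of $p$ with values in every Sobolev space $H^n(\R)$. Their Cauchy integrals are therefore smooth on $\overline{\C^+}\times P$ and tend to zero with all derivatives as $k\to\infty$. Since $k\int\frac{h\,ds}{s-k}=-\int h\,ds+\int\frac{sh\,ds}{s-k}$, we obtain (i). We also see that the convergence $W+2ik\to I$ holds with all $p$-derivatives.

(ii) The equality of the moduli follows from (\ref{Wloc}). The real functions $W(i\kappa)$ and $\widehat W(i\kappa)$ have the same zeros on $[0,\infty)$, all simple, and both are positive for large $\kappa$.

(iii) From $D\widehat W=0$ we get $(\partial_t+4\kappa_j^2\partial_y)\kappa_j=0$, so $DW$ vanishes at each $i\kappa_j$. By (ii) it also vanishes at $k=0$. Thus $Q=DW/W$ is analytic in $\C^+$ and continuous in $\overline{\C^+}$. On $\R\setminus\{0\}$ we have $\Re Q=D\ln|\widehat W|=0$, so $Q$ extends by reflection to an entire function. By the last statement in the proof of (i), $Q/k\to-2iI_y$ as $k\to\infty$. Hence $Q+2ikI_y$ is constant. It is imaginary on $\R$ and real on $i\R_+$, so it is zero.
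\end{proof}

\subsection{The lifespan}
Put $T_\pm=\pm\infty$ if there are no eigenvalues $\lambda_j(y)$ for any $y$. Otherwise put
\begin{equation}\label{T}
T_+=\frac1{4\sup_{j,y}\lambda_j'(y)},\qquad T_-=\frac1{4\inf_{j,y}\lambda_j'(y)} .
\end{equation}
We have $\lambda_j'=\int\partial_yu_0\,\phi_j^2\,dx$, where $\phi_j$ is the normalized eigenfunction, so the derivatives $\lambda_j'$ are bounded. They take both signs, because $\lambda_j\to0$ at both ends of each interval of definition. Thus in the second case $-\infty<T_-<0<T_+<\infty$.

\begin{theorem}\label{th1}
Let $u_0\in\Sch(\R^2)$ be real and let $\theta\in\R$.
\begin{enumerate}[(i)]
\item Problem (\ref{cbs}) has a solution $u\in C^\infty((T_-,T_+);\Sch(\R^2))$, and $u$ is bounded on $\R^2\times(T_-,T_+)$.
\item If a real solution exists in $C^1(J;\Sch(\R^2))$ on an interval $J\ni0$, then $J\subset(T_-,T_+)$ and this solution coincides with $u$.
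\item If $T_\pm$ are finite, then for $t$ between $0$ and $T_\pm$
\[
\sup_{x,y}\big(\pm u_y(x,y,t)\big)\ge\frac1{4|T_\pm-t|}.
\]
\item If $u_0^n\to u_0$ in $\Sch(\R^2)$ and $J\subset(T_-,T_+)$ is a compact interval, then for large $n$ the solutions $u^n$ exist on $J$, and $u^n\to u$ in $C^\infty(J;\Sch(\R^2))$.
\end{enumerate}
\end{theorem}
\begin{proof}
By (\ref{jac}) and continuity in $t$, for an interval $J\ni0$ all points of $\Y\times J$ are regular if and only if
\begin{equation}\label{pos}
1-4t\lambda_j'(\eta)>0\quad\text{for all } j,\ \eta \text{ and } t\in J.
\end{equation}
This holds for $J=(T_-,T_+)$.

(i) Assume (\ref{pos}), and take $W$ and $I$ from Proposition \ref{factor}. For $k\in\R\cup i\R$ put
\begin{equation}\label{beta}
\beta=\widehat\beta\,e^{2ik(2\theta-1)\varphi},\qquad
\varphi(k^2,y,t)=\int_0^tI_y\big(y+4k^2(t-\tau),\tau\big)\,d\tau .
\end{equation}
The function $\varphi$ is real and smooth on $\R\times\Y\times J$, and $D\varphi=I_y$. Its derivatives in $k,y,t$ grow at most polynomially in $k$, uniformly in $y\in\R$. Hence $\beta\in\K$, and $\beta|_\R$ is a Schwartz function of $(k,y)$ that depends smoothly on $t$. This is (b).

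Property (c) follows from Proposition \ref{factor}. The identity in (d) is inherited from $\beta_0$, since the exponent in (\ref{beta}) is odd in $k$. By Proposition \ref{factor}(ii), (\ref{jac}) and (\ref{pos}), $iW'(i\kappa_j)$ has the sign of $iW_0'(i\kappa_j,\eta)$. Therefore $c_j^\pm>0$.

So $(W,\beta)$ is admissible, and by Proposition \ref{inverse} it belongs to a smooth family $u$ on $\Y\times J$. For this family $\int u\,dx=I$ and $\gamma_j=\beta(i\kappa_j)/(2\kappa_j)$. Equations (\ref{tr}) follow from Proposition \ref{factor}(iii) and (\ref{beta}), so $u$ solves (\ref{cbs-a}). At $t=0$ its scattering data are those of $u_0$.

Every zero satisfies $\kappa_j^2\le\sup_x|u_0(x,y-4\kappa_j^2t)|\le\|u_0\|_\infty$. Hence (\ref{sup}) gives
\begin{equation}\label{bound}
|u|\le2\|u_0\|_\infty+\int_0^\infty\sup_\eta|\beta_0(k,\eta)|\,dk .
\end{equation}
It also gives $\sup_x|u|=O(|y|^{-N})$ for every $N$, locally uniformly in $t$. The smooth family $u$ therefore vanishes to infinite order at $y=\infty$, that is, $u\in C^\infty(J;\Sch(\R^2))$.

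(ii), (iii) A solution in $C^1(J;\Sch(\R^2))$ is smooth in $t$, by the equation. Let $W$ be its spectral function, and define $\varphi$ by (\ref{beta}) with $I=\int u\,dx$. Integrating the first equation in (\ref{tr-a}) along characteristics, we get
\begin{equation}\label{WW}
W=\widehat We^{-2ik\varphi},\qquad k\in\R\cup i\R_+ .
\end{equation}
The zeros of $W$ are simple, so (\ref{pos}) holds. By (\ref{PJ}), $W$ and $I$ are the functions of Proposition \ref{factor}. The remaining equations in (\ref{tr}) then determine $\beta|_\R$ and the $\gamma_j$. This proves uniqueness.

By (\ref{char}), each eigenvalue $\lambda(y,t)$ of $L$ satisfies $\lambda=\lambda_j(y+4t\lambda)$, and every pair $(j,\eta)$ occurs. With $\phi$ the normalized eigenfunction, this gives
\[
\frac{\lambda_j'(\eta)}{1-4t\lambda_j'(\eta)}=\lambda_y=\int u_y\phi^2dx .
\]
Taking the supremum and the infimum over $(j,\eta)$ proves (iii). It also shows that $T_\pm\notin J$.

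(iv) We may assume that $0\in J$. Every subsequence of $u_0^n$ has a further subsequence that converges faster than any power of the index in each seminorm. Such a sequence is the sequence of values at $\sigma=1/n$ of a smooth curve in $\Sch(\R^2)$ passing through $u_0$ at $\sigma=0$ \cite[2.8]{KM}. Add $\sigma$ to the parameters. The compact set $\Y\times J\times\{0\}$ consists of regular points, and hence so does $\Y\times J\times[0,\sigma_0]$ for some $\sigma_0>0$. The construction in (i) gives solutions on $J$ that depend smoothly on $\sigma$. So the chosen subsequence converges, and (iv) follows.
\end{proof}

\begin{corollary}
The Schwartz solution is global if and only if $-\partial_x^2+u_0(\cdot,y)\ge0$ for every $y$. In particular, it is global for all $u_0\ge0$. If $I_0(y)=\int u_0\,dx$ is negative somewhere, then the solution with datum $\varepsilon u_0$ breaks for every $\varepsilon>0$, and
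\[
\lim_{\varepsilon\to0}\varepsilon^2T_+=\Big(\sup_{\{I_0<0\}}(-2I_0I_0')\Big)^{-1}.
\]
\end{corollary}
\begin{proof}
A potential with negative integral has a negative eigenvalue, so only the limit needs proof. By (\ref{volt}) and (\ref{Wb-a}), $W_0(i\kappa,y)=2\kappa+\varepsilon I_0(y)+O(\varepsilon^2)$ in $C^1([0,\infty)\times\R)$. Hence there is at most one positive zero $\kappa$. It exists when $I_0<-C\varepsilon$ and does not exist when $I_0>C\varepsilon$. It satisfies $\kappa=-\frac\varepsilon2I_0+O(\varepsilon^2)$ in $C^1$. Thus $4\lambda_1'=-8\kappa\kappa_y=-2\varepsilon^2I_0I_0'+O(\varepsilon^3)$.
\end{proof}

\subsection{Continuation beyond the breaking time}
After the breaking time, several of the lines (\ref{char}) with the same $j$ may pass through one point $(y,t)$. We regard all the corresponding values $\lambda_j(\eta)$ as eigenvalues of one potential.

We use the Darboux--Crum transformation \cite{Cr}, \cite[Section 3]{DT} in the following form. Let $u_*\in\Sch(\R)$ have spectral functions $W_*,\beta_*$ and Jost solutions $f^*_\pm$. Let $0<\kappa_1<\dots<\kappa_N$, with $-\kappa_1^2$ below the spectrum of $-\partial_x^2+u_*$, and let $\alpha_j>0$. Then the Wronskian
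\begin{equation}\label{crum}
\omega=\Wr(\psi_1,\dots,\psi_N),\qquad \psi_j=f_+^*(i\kappa_j)+(-1)^{j-1}\alpha_jf_-^*(i\kappa_j),
\end{equation}
has no real zeros, and $\omega_x/\omega\to\pm\sum\kappa_j$ as $x\to\pm\infty$. The potential $u_*-2(\omega_x/\omega)_x$ has the spectral functions $W_*\prod\frac{k-i\kappa_j}{k+i\kappa_j}$ and $(-1)^N\beta_*$. The old constants $\gamma$ are multiplied by $(-1)^N$, and the new ones satisfy $|\gamma_j|=1/\alpha_j$.

\begin{theorem}\label{th2}
Let $\theta=\frac12$, and assume that each $\lambda_j''$ has only zeros of finite order. Then $\Gamma$ has measure zero, and there is a real function $v$ on $\R^3$ with the following properties.
\begin{enumerate}[(i)]
\item $\partial_x^nv\in C(\R^3)\cap W^{1,1}_{\rm loc}(\R^3)$ for all $n\ge0$, and $u=v_x$ satisfies (\ref{bound}).
\item Equation (\ref{cbs-a}) holds in $L^1_{\rm loc}(\R^3)$.
\item For $(y,t)\notin\Gamma$, $u$ is a smooth family and (\ref{v}) holds. For $T_-<t<T_+$, $u$ is the solution of Theorem \ref{th1}.
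\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: regular points.} Near a regular point $p_0$ put $\beta=\chi(k^2)\widehat\beta$. Here $\chi$ is smooth and real and equals $1$ near $[0,\infty)$. Near each point $-\kappa_j(p_0)^2$ it equals the sign of the factor $1-4t\lambda'(\eta)$ in (\ref{jac}). For a zero emerging from $\kappa=0$ that factor is close to $1$, because $\widehat W$ and $W_0$ have the same nonzero derivative at $k=0$. As in the proof of Theorem \ref{th1}, the pair $(W,\beta)$ is admissible and satisfies (\ref{tr}). The resulting scattering data do not depend on $\chi$ or $p_0$. We obtain a smooth family $u$ on $\R^2\setminus\Gamma$ that satisfies (\ref{cbs-a}), (\ref{bound}) and (iii).

\emph{Step 2: the zeros near the caustic.} Fix $p_0=(y_0,t_0)\in\Gamma$, so that $t_0\neq0$. Near a positive zero, $\widehat W(i\kappa,p_0)$ is a nonvanishing multiple of $\lambda-\lambda_j(y_0+4t_0\lambda)$, where $\lambda=-\kappa^2$. By assumption, each zero has finite multiplicity. So there are finitely many positive zeros $z_1<\dots<z_m$, with corresponding points $\eta_l$ in (\ref{char}). Near $p_0$, the set $\Gamma$ lies on finitely many smooth arcs
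\[
(y,t)=\Big(\eta-\frac{\lambda_j(\eta)}{\lambda_j'(\eta)},\ \frac1{4\lambda_j'(\eta)}\Big),
\]
where $\eta$ is close to some $\eta_l$ for which $z_l$ is multiple. Hence $\Gamma$ has locally finite length and measure zero.

Fix $\delta\in(0,z_1)$. For regular $p$ near $p_0$, let $\kappa_1<\dots<\kappa_N$ be the zeros in $(\delta,\infty)$. They form clusters of $n_l$ points near $z_l$. The number $n_l$ is at most the multiplicity of $z_l$ and has the same parity. In particular, $(-1)^N=\operatorname{sign}\widehat W(i\delta,p_0)$ does not depend on $p$.

Define $W_*$ by (\ref{Wloc}) with the product omitted. It is smooth in a full neighborhood of $p_0$, and $W_*(i\kappa)$ has the sign of $(-1)^N\widehat W(i\kappa)$ for $0\le\kappa\le\delta$. Thus $(W_*,(-1)^N\widehat\beta)$ is admissible and belongs to a smooth family $u_*$. Let $v_*$ be its primitive (\ref{v}). For $\kappa$ near the points $z_l$, where $\widehat\beta(i\kappa)\neq0$, put
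\[
\psi^\pm(\kappa)=f_+^*(i\kappa)\pm\frac{2\kappa}{|\widehat\beta(i\kappa)|}f_-^*(i\kappa).
\]
Comparing scattering data, and using $\theta=\frac12$, we get at regular points
\begin{equation}\label{vloc}
v=v_*-2\omega_x/\omega,\qquad \omega=\Wr\big(\psi^+(\kappa_1),\psi^-(\kappa_2),\psi^+(\kappa_3),\dots\big).
\end{equation}

\emph{Step 3: continuity.} Fix one of the finitely many possible patterns $(n_1,\dots,n_m)$. Within each cluster, replace the functions $\psi^+(\kappa_j)$ by their successive divided differences, and do the same with the functions $\psi^-(\kappa_j)$. The new Wronskian $\tilde\omega$ differs from $\omega$ by a factor independent of $x$. It is a smooth function of the independent variables $(x,p,\kappa_1,\dots,\kappa_N)$, also where the $\kappa_j$ coincide.

Evaluate $\tilde\omega$ at $p=p_0$, with each cluster collapsed to $z_l$. Let $d_l=\lfloor n_l/2\rfloor$. Up to constant factors, its entries are:
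\begin{itemize}
\item the functions $\partial_\kappa^d\psi^\pm(z_l)$ with $d<d_l$ and both signs, which form a basis of the kernel of the differential operator $\Pi=\prod_l(-\partial_x^2+u_*+z_l^2)^{d_l}$;
\item for each odd $n_l$, one more function $g_l=\partial_\kappa^{d_l}\psi^{\epsilon_l}(z_l)$, where $\epsilon_l=(-1)^{n_1+\dots+n_{l-1}}$.
\end{itemize}
The operator $\Pi$ has no subleading term, so the Wronskian of the basis is a nonzero constant. We also have the classical identity
\[
\Wr(\text{basis},g_{l_1},g_{l_2},\dots)=\pm\Wr(\text{basis})\,\Wr(\Pi g_{l_1},\Pi g_{l_2},\dots).
\]
Since $\Pi\psi^\pm(\kappa)=\prod_l(z_l^2-\kappa^2)^{d_l}\psi^\pm(\kappa)$, each $\Pi g_l$ is a nonzero multiple of $\psi^{\epsilon_l}(z_l)$. Thus $\tilde\omega$ is a nonzero constant times
\[
\omega_0=\Wr\big(\psi^+(z_{l_1}),\psi^-(z_{l_2}),\dots\big),
\]
where $z_{l_1}<z_{l_2}<\dots$ are the zeros of odd multiplicity ($\omega_0=1$ if there are none). This Wronskian has the form (\ref{crum}), so it has no real zeros. It is the same for all patterns.

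Consequently, for each pattern and for $x$ in a compact set, $v$ is a smooth function of $(x,p,\kappa_1,\dots,\kappa_N)$ up to the collapsed configuration. As $p\to p_0$ through regular points, $v$ tends to $v_*-2\partial_x\omega_0/\omega_0$, locally uniformly with all $x$-derivatives. Regular points are dense, so all $\partial_x^nv$ extend continuously to $\R^3$.

\emph{Step 4: weak derivatives.} Since $\partial_t\kappa_j=-4\kappa_j^2\partial_y\kappa_j$, Step 3 gives
\[
|\partial_y\partial_x^nv|+|\partial_t\partial_x^nv|\le C_n\Big(1+\sum_{j=1}^N|\partial_y\kappa_j|\Big)
\]
at regular points near $p_0$, for bounded $x$. Fix $t$. Within a cluster, the point $\eta$ in (\ref{char}) determines both $y$ and the zero. Changing variables from $y$ to $\eta$, we bound the contribution of this cluster to $\int\sum_j|\partial_y\kappa_j|\,dy$ by the total variation of the corresponding function $\sqrt{-\lambda_j}$ near $\eta_l$. So the pointwise derivatives are locally integrable.

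Since $\Gamma$ has locally finite length, almost every line parallel to the $y$-axis or the $t$-axis meets it in a locally finite set. The continuous functions $\partial_x^nv$ are therefore absolutely continuous on almost all such lines. Hence they belong to $W^{1,1}_{\rm loc}$, and their weak derivatives are the pointwise ones. Now (ii) follows from Step 1.
\end{proof}

\begin{remark}
The assumption of Theorem \ref{th2} holds whenever $y\mapsto u_0(\cdot,y)\in L^\infty(\R)$ is real analytic. Indeed, $\lambda_j$ is then analytic, and it is not affine because it tends to $0$ at both ends of its interval. We make no claim about uniqueness in the class (i).
\end{remark}

\begin{remark}
When $(y,t)$ crosses a fold of $\Gamma$, two eigenvalues appear at some point $-\kappa^2$. By (\ref{vloc}), the limits of $v$ at $x=\pm\infty$ jump by $\mp4\kappa$, although $v$ is continuous. Thus the mass of one new soliton enters from each end of the $x$-axis.
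\end{remark}

\section{The long-time asymptotics}\label{asympt}
In this section there are no eigenvalues, so the Schwartz solution is global. By the symmetry $(y,t)\mapsto(-y,-t)$ it suffices to consider $t\to+\infty$.

\subsection{The rescaled reflection coefficient}
Let $a_0(k,y)$ and $r_0(k,y)$ be the scattering coefficients of $u_0$, and put $\ell=\ln|a_0|=-\frac12\ln(1-|r_0|^2)$. Let $Hf(k)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(s)}{k-s}\,ds$ be the Hilbert transform, with a subscript indicating the variable in which it acts.

By (\ref{PJ}), the branch of $\arg a$ that vanishes at infinity equals $H_k\ln|a|$ on $\R\setminus\{0\}$. It is continuous in $(k,y,t)$. By (\ref{WW}) and continuity in $t$, we have $2k\varphi=\arg a_0(k,y+4k^2t)-\arg a(k,y,t)$. Together with (\ref{beta}), this gives
\begin{equation}\label{r}
r(k,y,t)=r_0(k,y+4k^2t)\exp\big\{2i\theta\big(\arg a_0(k,y+4k^2t)-\arg a(k,y,t)\big)\big\}.
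\end{equation}

Suppose that $u_0$ is supported in a strip $y_1\le y\le y_2$. For $y<0$ define
\begin{equation}\label{rho}
k_0=\sqrt{\frac{-y}{4t}},\qquad \varepsilon=\frac1{8k_0t},\qquad
\rho(s)=r_0(k_0,s)\,e^{2i\theta(H_k\ell-H_y\ell)(k_0,s)} .
\end{equation}
The function $\rho$ is smooth and supported in $[y_1,y_2]$, and $\max|\rho|<1$. The estimates below are uniform for $k_0$ in a compact subset of $(0,\infty)$.

\begin{proposition}\label{resc}
There is a compact interval $S\supset[y_1,y_2]$ such that, for large $t$, $r(k,y,t)$ vanishes unless $|k|\in k_0+\varepsilon S$, and
\[
r(k_0+\varepsilon s,y,t)=\rho(s)+O(\varepsilon),\qquad s\in S.
\]
\end{proposition}
\begin{proof}
If $r\neq0$, then $4t(k^2-k_0^2)\in[y_1,y_2]$, which proves the first claim. For $k=k_0+\varepsilon s$ we have $y+4k^2t=s+\varepsilon s^2/(2k_0)$. Hence
\[
\ln|a(k,y,t)|=\ell_\varepsilon\Big(\frac{k-k_0}\varepsilon\Big)+\ell_\varepsilon\Big(\frac{-k-k_0}\varepsilon\Big),
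\]
where $\ell_\varepsilon$ is supported in $S$ and $\ell_\varepsilon=\ell(k_0,\cdot)+O(\varepsilon)$ in $C^1$. The Hilbert transform commutes with translations and positive dilations. The transform of the second term is $O(\varepsilon)$ near $k_0$. So $\arg a(k_0+\varepsilon s,y,t)=H_y\ell(k_0,s)+O(\varepsilon)$, and it remains to use (\ref{r}).
\end{proof}

\subsection{The model Riemann--Hilbert problem}
For $X\in\R$ put $R(s)=\rho(s)e^{2isX}$. Let $M(s)$ be the $2\times2$ matrix function that is analytic off $\R$, tends to the identity at infinity, and has the jump
\begin{equation}\label{RH}
M_+(s)=M_-(s)\begin{pmatrix}1-|R|^2&-\overline R\\ R&1\end{pmatrix},\qquad s\in\R .
\end{equation}
This is the inverse problem for the defocusing Zakharov--Shabat system, and it is uniquely solvable since $\max|\rho|<1$ \cite{DZ}. Up to normalization, its potential is
\[
q(X;k_0)=\lim_{s\to\infty}sM_{21}(s).
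\]

Let $C_+g(s)=\frac1{2\pi i}\int\frac{g(\sigma)\,d\sigma}{\sigma-s-i0}$. This is an orthogonal projection in $L^2(\R)$, and $\overline{C_+\bar g}=g-C_+g$. By contraction, the system
\begin{equation}\label{mu12}
\mu_1=1-C_+\overline{R\mu_2},\qquad \mu_2=-C_+\overline{R\mu_1}
\end{equation}
has a unique solution with $\mu_1-1,\mu_2\in L^2$. Substitution shows that
\[
M_+=\begin{pmatrix}1+C_+(R\mu_2)&\mu_2\\ C_+(R\mu_1)&\mu_1\end{pmatrix},\qquad
M_-=\begin{pmatrix}0&1\\1&0\end{pmatrix}\overline{M_+}\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
satisfy (\ref{RH}). Therefore
\begin{equation}\label{q}
q=\frac i{2\pi}\int R\mu_1\,ds .
\end{equation}

\begin{theorem}\label{th3}
Let $u_0\in\Sch(\R^2)$ be real, with $-\partial_x^2+u_0(\cdot,y)\ge0$ for all $y$.
\begin{enumerate}[(i)]
\item For every $\delta>0$, $\|u(t)\|_{L^\infty(\R^2)}=O(t^{-1+\delta})$ as $t\to+\infty$.
\item If $u_0$ is supported in the strip $y_1\le y\le y_2$, then for $t>0$ the solution vanishes for $y\ge y_2$ and, whatever the size of $u_0$,
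\[
|u(x,y,t)|\le\frac{y_2-y_1}{4t}.
\]
\item Under the assumption of (ii), with $k_0=\sqrt{-y/(4t)}$,
\[
u(x,y,t)=\frac1t\Re\left[e^{2ik_0x}\,q\Big(\frac{x}{8k_0t};k_0\Big)\right]+O(t^{-2}),\qquad t\to+\infty,
\]
uniformly for $x\in\R$ and $k_0$ in compact subsets of $(0,\infty)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By (\ref{sup}) and (\ref{r}),
\[
|u(x,y,t)|\le\frac1{4t}\int_y^\infty\Big|r_0\Big(\sqrt{\frac{\eta-y}{4t}},\eta\Big)\Big|\,d\eta .
\]
Since $|r_0|\le1$, this proves (ii). For (i), use $|r_0|\le1$ when $|\eta|\le t^\delta$. For the other $\eta$, the inequality $|r_0|\le|\beta_0|/(2k)$ bounds the integrand by $t^{1/2}|\eta-y|^{-1/2}\sup_k|\beta_0(k,\eta)|$. The integral of this function over $|\eta|>t^\delta$ decays faster than any power of $t$, uniformly in $y$.

We turn to (iii). The functions $m_+-1$ and $m_-/a-1$ belong to the Hardy space $H^2(\C^+)$, and $m_-/a=m_+(-k)+re^{2ikx}m_+(k)$ on $\R$. Hence
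\[
m_+(x,k)=1+\frac1{2\pi i}\int_\R\frac{r(k')e^{2ik'x}m_+(x,k')}{k'+k+i0}\,dk' .
\]
Put $X=\varepsilon x$ and $\mu(s)=e^{ik_0x}m_+(x,k_0+\varepsilon s)$ for $s\in S$. By Proposition \ref{resc}, the integral over $k'>0$ is $O(\varepsilon\|\mu\|_{L^2(S)})$. In the integral over $k'<0$ we substitute $k'=-k_0-\varepsilon\sigma$ and use the fact that $k'\mapsto-k'$ conjugates the numerator. This gives
\[
\mu=e^{ik_0x}-C_+\overline{R\mu}+O\big(\varepsilon\|\mu\|_{L^2(S)}\big)\quad\text{in }L^2(S).
\]
The real-linear map $\mu\mapsto C_+\overline{R\mu}$ has norm at most $\max|\rho|<1$. Comparing with (\ref{mu12}), we obtain, uniformly in $x$,
\begin{equation}\label{mu}
\mu=e^{ik_0x}\mu_1+e^{-ik_0x}\mu_2+O(\varepsilon)\quad\text{in }L^2(S).
\end{equation}

For a Schwartz potential without bound states, the trace formula of Deift and Trubowitz \cite{DT} reads $u=\frac{2i}\pi\int_\R krf_+^2\,dk$. Therefore
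\begin{equation}\label{uint}
u=-\frac4\pi\Im\int_0^\infty krf_+^2\,dk=-\frac1{2\pi t}\Im\int R\mu^2ds+O(t^{-2}).
\end{equation}
Let $h_n=\overline{R\mu_n}$ and $\langle f,g\rangle=\int f\bar g\,ds$. By (\ref{mu12}),
\begin{gather*}
\int R\mu_1\mu_2=-\langle C_+h_1,h_1\rangle\in\R,\\
\int R\mu_1^2=\int R\mu_1-\langle C_+h_2,h_1\rangle,\qquad
\overline{\int R\mu_2^2}=-\langle C_+h_2,h_1\rangle .
\end{gather*}
Inserting (\ref{mu}), we find that
\[
\Im\int R\mu^2ds=\Im\Big(e^{2ik_0x}\int R\mu_1\,ds\Big)+O(\varepsilon).
\]
Together with (\ref{q}) and (\ref{uint}), this proves (iii).
\end{proof}

\end{document}
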